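\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\renewcommand{\t}{\mathfrak t}
\newcommand{\tope}{\mathfrak c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ch}{Ch}
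\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Infdex}{Infdex}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bott}{Bott}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Thom}{\mathrm{Thom}}
\newcommand{\Th}{\mathrm{Th}}

\begin{document}

\title[A short proof of Vergne's multiplicity formula]{Polarized symbols and a short
proof of Vergne's multiplicity formula for transversally elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vergne has expressed the multiplicities of the index of a transversally elliptic operator
through piecewise polynomial functions built from the formal equivariant $\hat A$ class.
We give a short proof of her formula, for a compact connected Lie group and an arbitrary
transversally elliptic symbol. Along the fixed points of a circle, we split the symbol
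according to its weights and polarize each piece away from the weight whose multiplicity
is sought. This reduces the formula to infinitesimally free actions. No inversion formula
for splines is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group acting on a manifold $M$, and let $\sigma$ be a
$G$-transversally elliptic symbol on $M$. Its index \cite{At} is a generalized function
$$\Index_G(\sigma)=\sum_{\lambda\in\hat G}\mult_G(\sigma)(\lambda)\,\chi_\lambda$$
on $G$. The cohomological index formula \cite{BV1,BV2,PV1} describes the germ of this
function at each point of $G$, but it does not directly give the integers
$\mult_G(\sigma)(\lambda)$. Vergne \cite{V} found a formula for them.

We first state it in the simplest case. Let $G=T$ be a torus with Lie algebra $\t$ and
weight lattice $\Lambda$. Expand the square of the equivariant $\hat A$ class of $M$ as a
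formal sum $\sum_k B_k$ of homogeneous classes, and consider the distributions
$$m_k(y)=\frac1{(2i\pi)^{\dim M}}\int_{T^*M}\int_\t
\Ch(\sigma)(X)\,B_k(X)\,e^{-i\la y,X\ra}\,dX$$
on $\t^*$. The double integral is understood as an infinitesimal index (Subsection
\ref{sub:infdex}).

\begin{theorem}[Vergne]\label{th:intro}
Assume that the stabilizers are connected and that the generic one is trivial. Outside a
finite union of affine hyperplanes, the $m_k$ are locally polynomial, and they vanish for
$k\geq\dim M$. Their sum extends to a continuous function on $\t^*$, whose restriction to
$\Lambda$ is $\mult_T(\sigma)$.
\end{theorem}

For arbitrary stabilizers there is a sum over finitely many elements of $T$ (Theorem
\ref{th:torus}), and there is a version for any connected $G$ (Theorem \ref{th:G}). These
are Theorems 1.1, 3.5 and 4.1 of \cite{V} (arXiv numbering). We prove all three.

De Concini, Procesi and Vergne \cite{DPV1} treated linear actions of tori by means of the
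Dahmen--Micchelli inversion formula for box splines \cite{DM}. The proof in \cite{V}, the
only one we know in the general case, checks the formula on the Atiyah--Singer generators
of $K_T(T^*_TM)$. On a generator, it becomes a formula for partition functions with
nilpotent parameters, to be established by the residue method of \cite{SV1}. We use neither
the generators nor any result on splines or partition functions. Piecewise polynomiality,
the multiplicity formula and continuity all follow from one deformation, Proposition
\ref{pr:remove}.

Here is the idea. We regard $\sigma$ as a morphism on $T^*M$, and we let the Liouville form
vary among invariant one-forms. A compactly supported change of this form isolates the
fixed points of a circle $\exp(\R\beta)$. Near them, $\sigma$ is a direct sum of pieces on
which $\beta$ has a single weight $a$. Such a piece can be polarized so that its
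multiplicities and its distributions $m_k$ are all supported in $\la y,\beta\ra\geq a$, or
all in $\la y,\beta\ra\leq a$. The two choices differ by a term without fixed points. For
each $a$, we choose the half-space that misses the region under study. After finitely many
circles the action is infinitesimally free, and then Vergne's formula is the index formula
combined with Poisson summation.

Several ingredients have a long history. Pushed symbols are due to Atiyah \cite{At}.
Paradan \cite{P} used them to localize the index and to discard fixed point contributions
by inspecting their weights; see also \cite{PV2}. Letting the polarization vary from one
contribution to another is a known device \cite{P,HK,SV2}, and sorting a bundle by its
weights on fixed loci recalls the windows of geometric invariant theory \cite{HL}. What we
add is the choice of a polarization for each weight of an arbitrary symbol, applied to both
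sides of Vergne's formula at once. The passage from $T$ to $G$ follows the same route as in
\cite{V}. The results that we quote from index theory are stated in Section
\ref{sec:prelim}.

\begin{example}[The projective line]
For a twisted $\bar\partial$ operator on $P_1(\C)$, the fixed point formula gives
$$\sum_{\lambda=a}^b t^\lambda=\sum_j n_j\,\frac{t^j}{(1-t)(1-t^{-1})},\qquad
\sum_j n_jt^j=t^a-t^{a-1}+t^b-t^{b+1}.$$
The fraction with numerator $t^j$ has two expansions,
$$\sum_{\lambda>j}(j-\lambda)t^\lambda\qquad\text{and}\qquad
-\sum_{\lambda<j}(j-\lambda)t^\lambda .$$
Their difference has the polynomial coefficient $j-\lambda$ on all of $\Z$. Let $\tope$ be
an open interval between two consecutive exponents $j$. Start from the first expansion, and
switch to the second for each $j$ to the left of $\tope$. The expansions now contribute
nothing on $\bar\tope$. The multiplicity there is the sum of the corrections
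$n_j(j-\lambda)$. This gives $\lambda-a+1$, $1$ and $b+1-\lambda$ on $[a-1,a]$, $[a,b]$ and
$[b,b+1]$, which is the spline found in \cite{V}. Section \ref{sec:torus} carries out this
computation geometrically.
\end{example}

\section{Preliminaries}\label{sec:prelim}

Let $T$ be a maximal torus of $G$, with $\dim T\geq1$. We assume that $M$ is connected,
that no nonzero element of $\g$ acts trivially on $M$, and that only finitely many
subgroups of $T$ occur as stabilizers. For a torus these are the hypotheses of \cite{V};
for general $G$, see Remark \ref{rem:hyp}. All bundles, morphisms, metrics and connections
are equivariant. The Lebesgue measure on $\t^*$ gives $\Lambda$ covolume $1$.

We denote by $v_X$ the vector field generated by $-X$. An invariant real one-form $\omega$
has the moment map $\la\mu_\omega,X\ra=-\omega(v_X)$, with zero set $Z_\omega$. On a
cotangent bundle, $\ell$ is the Liouville form and the orientation is that of $-d\ell$. We
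write $\mu=\mu_{-\ell}$, so that $T^*_GM=\mu^{-1}(0)$.

\subsection{Symbols and their indices}

The support of a morphism $\sigma:\CE^+\to\CE^-$ is the set where it is not invertible. The
product $\sigma\odot\tau$ of two morphisms has support $\supp\sigma\cap\supp\tau$. For a
vector $e$ of a Hermitian bundle $E$, let $\Bott(e):\bigwedge^{\rm even}E\to\bigwedge^{\rm
odd}E$ be Clifford multiplication. It is invertible for $e\neq0$.

A symbol on $M$ is a morphism on $T^*M$. It is transversally elliptic if
$\supp\sigma\cap T^*_GM$ is compact. Its index depends only on its class in $K_G(T^*_GM)$,
is $R(G)$-linear, and satisfies excision. We need three more results of Atiyah \cite{At};
see also \cite{P,PV2}. In the first two, a connection and a metric split a covector on a
vector bundle into a horizontal part $\xi$ and a vertical part $\zeta$.

\smallskip
(A1) \emph{Zero section.} Let $E\to M$ be a real vector bundle, with points $(x,\eta)$. The
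symbol $\sigma(x,\xi)\odot\Bott(\eta+i\zeta)$ on $E$ has the same index as $\sigma$.

\smallskip
(A2) \emph{Pushed symbol.} Let $\CN\to F$ be a Hermitian $T$-bundle. Suppose that
$\beta\in\t$ acts trivially on $F$, and that $\CN=\CN_+\oplus\CN_-$, where $\beta$ has
positive weights on $\CN_+$ and negative weights on $\CN_-$. If $\Sigma$ is transversally
elliptic on $F$, the symbol $\Sigma(x,\xi)\odot\Bott(\zeta-v_\beta)$ on $\CN$ has index
$$(-1)^{\rk\CN_+}\sum_{j\geq0}
\Index_T\bigl(\Sigma\otimes\det\CN_+\otimes\Sym^j(\CN_+\oplus\CN_-^*)\bigr).$$

(A3) \emph{Maximal torus.} Write $\g=\t\oplus\q$ and $\mu=\mu^\t+\mu^\q$. Give $\q^*$ the
complex structure whose weights are the negative roots. The symbol
$A(\sigma)=\sigma\odot\Bott(\mu^\q)$ is $T$-transversally elliptic, and the trivial
representation has the same multiplicity in $\Index_G(\sigma)$ and in $\Index_TA(\sigma)$.

\subsection{The infinitesimal index}\label{sub:infdex}

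Let a compact group $H$ act on an oriented manifold $Y$, and let $d_\h=d-\iota(v_X)$ be the
equivariant differential. We only use equivariant forms \emph{of exponential type}. This
means that $\alpha(X)=\int_{\h^*}e^{i\la y,X\ra}\varphi(y)$, where $\varphi$ is a
form-valued distribution whose support is bounded over each compact subset of $Y$. Forms
that are polynomial in $X$ are of this type.

Let $\omega$ be an invariant one-form. Let $\alpha$ be closed, with
$\supp\alpha\cap Z_\omega$ compact, and let $\chi$ be an invariant compactly supported
function equal to $1$ near this set. The infinitesimal index \cite{DPV2} is the tempered
distribution on $\h^*$ given, for a Schwartz function $f$, by
\begin{equation}\label{eq:infdex}
\la\Infdex_H^\omega(\alpha),f\ra=\lim_{s\to+\infty}\int_Y\chi
\int_\h e^{is\,d_\h\omega(X)}\alpha(X)\hat f(X)\,dX .
\end{equation}
Here $f(y)=\int_\h e^{i\la y,X\ra}\hat f(X)\,dX$. Multiplying $\alpha$ by an invariant
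polynomial $P(X)$ applies $P(i\partial)$ to this distribution.

Since $d_\h\omega=\mu_\omega+d\omega$, Fourier inversion shows:

\smallskip
(I0) The inner integral at $n\in Y$ depends only on the germ of $f$ along
$s\mu_\omega(n)+\supp\varphi_n$.

\smallskip
So, for $f$ compactly supported and $s$ large, a compact set disjoint from $Z_\omega$
contributes nothing. In particular the terms containing $d\chi$ can be dropped from Stokes'
formula. This gives the first two of the following properties.

\smallskip
(I1) $\Infdex_H^\omega(\alpha)$ can be computed on any neighborhood of
$\supp\alpha\cap Z_\omega$. It is zero if $\alpha=d_\h\gamma$ with
$\supp\gamma\cap Z_\omega$ compact.

\smallskip
(I2) If $\omega$ and $\alpha$ are given on $[0,1]\times Y$, with $\alpha$ closed and
$\supp\alpha\cap Z_\omega$ compact, the two ends have the same infinitesimal index.

\smallskip
(I3) Let $\pi:E\to Y$ be an oriented vector bundle, and let $\omega'$ be an invariant
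one-form on $E$ whose pullback by some invariant section is $\omega$. If $\Thom$ is a Thom
form supported in a thin enough tube around this section, then
$\Infdex_H^{\omega'}(\pi^*\alpha\wedge\Thom)=\Infdex_H^\omega(\alpha)$.

\smallskip
For (I3), join $\omega'$ to $\pi^*\omega$ by a segment. The moment map stays equal to
$\mu_\omega$ on the section, so (I2) applies. Then integrate over the fibers.

\subsection{Chern characters and the formal $\hat A$ class}

Let $\sigma:\CE^+\to\CE^-$ be a morphism on $Y$. Choose Hermitian connections that
correspond under $\sigma$ outside a small neighborhood of $\supp\sigma$, with equivariant
curvatures $R^\pm(X)$. For a group element $g$, the form
$$\Ch(g,\sigma)(X)=\Tr\bigl(ge^{R^+(X)}\bigr)-\Tr\bigl(ge^{R^-(X)}\bigr)$$
on $Y^g$ is closed, of exponential type, and supported near $\supp\sigma$. Up to
differentials of forms supported near $\supp\sigma$, it is independent of the choices, and
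it is multiplicative for $\odot$. For a Hermitian bundle $E$ with equivariant curvature
$R$, one has in the same sense
\begin{equation}\label{eq:bott}
\Ch(g,\Bott)=(2i\pi)^{\rk E^g}\,{\det}_{E^g}\Bigl(\frac{e^R-1}{R}\Bigr)\,
{\det}_{E/E^g}(1-ge^R)\,\Thom(E^g).
\end{equation}
See \cite[Section 5]{DPV1} and \cite{PV3} for these facts.

Let now $R(X)$ be the equivariant curvature of $TM$. Following \cite{V}, define closed
polynomial forms $B^g_k$ of degree $2k$ on $M^g$ by the Taylor expansion in $q$
$$\sum_{k\geq0}q^kB^g_k={\det}_{TM^g}\Bigl(\frac{e^{qR}-1}{qR}\Bigr)^{-1}
{\det}_{TM/TM^g}\bigl(1-ge^{qR}\bigr)^{-1}.$$
We pull them back to $(T^*M)^g=T^*M^g$. There, by (I1), we may as well compute them with
any connection on the pullback of $TM$. For small $X$, let $B^g=B^g(M)$ be the value of the
right hand side at $q=1$.

The index formula \cite{BV1,BV2,PV1} says the following. If $\Sigma$ is transversally
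elliptic on a $T$-manifold $Q$ and $g\in T$, then, as generalized functions of $X$ near
$0$,
\begin{equation}\label{eq:BVP}
\Index_T(\Sigma)(ge^X)=\lim_{s\to+\infty}\int_{T^*Q^g}
\frac{\chi\,e^{-is\,d_\t\ell(X)}}{(2i\pi)^{\dim Q^g}}\Ch(g,\Sigma)(X)\,B^g(Q)(X).
\end{equation}
Here $\chi$ is as in \eqref{eq:infdex}; for this form of the statement, see \cite{DPV2}. We
need it only when $T$ acts on $Q$ with finite stabilizers, where it is a form of Kawasaki's
theorem \cite{K}.

\section{The formula for a torus}\label{sec:torus}

Let $\CV(M)\subset T$ be the union of the finite stabilizers. Its elements are the
\emph{vertices}. Let $\CB$ be the set of primitive vectors $\beta$ of the lattice dual to
$\Lambda$ such that $\R\beta$ is the infinitesimal stabilizer of a point of $M$. Both sets
are finite, and $\CB=-\CB$. A \emph{tope} of a finite set of affine hyperplanes is a
connected component of the complement of their union.

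For a $T$-transversally elliptic symbol $\sigma$ and $g\in T$, put
\begin{equation}\label{eq:mk}
m_k(g,\sigma)=\Infdex_T^{-\ell}\bigl((2i\pi)^{-\dim M^g}\Ch(g,\sigma)\,B^g_k\bigr),
\end{equation}
computed on $T^*M^g$.

\begin{theorem}\label{th:torus}
There is a finite set $\CH$ of hyperplanes $\la y,\beta\ra=a$, with $\beta\in\CB$ and
$a\in\Z$, such that the following holds for every tope $\tope$ of $\CH$.

{\rm(i)} On $\tope$, the distribution $m_k(g,\sigma)$ is a polynomial. This polynomial is
zero if $k\geq\dim M$ or $g\notin\CV(M)$.

{\rm(ii)} Let $m^\tope(g,\sigma)$ be the sum over $k$ of these polynomials. For every
$\lambda\in\Lambda\cap\bar\tope$,
$$\mult_T(\sigma)(\lambda)=\sum_{g\in\CV(M)}g^{-\lambda}\,m^\tope(g,\sigma)(\lambda).$$

{\rm(iii)} If $\CV(M)=\{1\}$, the polynomials $m^\tope(1,\sigma)$ patch together to a
continuous function on $\t^*$.
\end{theorem}

If $\epsilon$ is parallel to no hyperplane of $\CH$, then $\lambda+t\epsilon$ stays in one
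tope for small $t>0$. So (ii) is the formula of \cite{V}, with the limit taken from any
generic direction. Theorem \ref{th:intro} is the case of connected stabilizers. (A lemma of
\cite{V} also describes the $m_k(g,\sigma)$ along the hyperplanes. That description does
not enter the formula, and we neither use nor reprove it.)

\subsection{Cycles on the cotangent bundle}

Let $N=T^*M$, with projection $p$. Since $T$ is abelian, the stabilizer of $x\in M$ acts
trivially on the tangent space of the orbit of $x$. So, by the slice theorem, $N$ and $M$
have the same stabilizers.

Every nonzero infinitesimal stabilizer $\s$ contains an element of $\CB$. Indeed, $\s$ acts
faithfully on the slice, because $M$ is connected. Choose $\dim\s-1$ independent weights of
the slice. A vector with nonzero components in exactly these weight spaces is fixed by just
a line of $\s$. Consequently
\begin{equation}\label{eq:free}
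T\text{ acts with finite stabilizers on }N\setminus\bigcup_{\beta\in\CB}N^\beta .
\end{equation}

\begin{definition}
A \emph{cycle} is a triple $c=(U,\omega,\sigma)$, where $U$ is an invariant open subset of
$N$, $\omega$ is an invariant real one-form on $U$, and $\sigma:\CE^+\to\CE^-$ is a
morphism on $U$, such that
$$K(c)=\supp\sigma\cap Z_\omega$$
is compact. The \emph{walls} of $c$ are the hyperplanes $\la y,\beta\ra=a$, where
$\beta\in\CB$ and $a$ is a weight of $\beta$ on $\CE^\pm_n$ for some $n\in U^\beta$.
\end{definition}

We attach to a cycle both sides of the formula. First, $m_k(g,c)$ is defined by
\eqref{eq:mk}, with $U^g$ and $\omega$ in place of $T^*M^g$ and $-\ell$.

Second, write a covector on $N$ at $(x,\eta)$ as $(\xi,\zeta)$, as in (A1). We identify
$T^*N$ with the Hermitian bundle $p^*TM\otimes\C$ by $(\xi,\zeta)\mapsto-\xi+i\zeta$. We
define a symbol on $U$ by
$$\Sigma(c)(n,\nu)=\sigma(n)\odot\Bott(\nu+\omega(n)),\qquad\nu\in T^*_nU.$$
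Its support is the graph of $-\omega$ over $\supp\sigma$, and it meets $T^*_TU$ in a copy
of $K(c)$. So $\Sigma(c)$ is transversally elliptic. Put $\mult(c)=\mult_T(\Sigma(c))$.

We write $c\equiv c_1+\dots+c_r$ if $\mult(c)=\sum_j\mult(c_j)$ and
$m_k(g,c)=\sum_jm_k(g,c_j)$ for all $k$ and $g$. The properties of the index, together with
(I1) and (I2), give three rules.

\begin{itemize}
\item \emph{Sum.} $(U,\omega,\sigma\oplus\tau)\equiv(U,\omega,\sigma)+(U,\omega,\tau)$.
\item \emph{Excision.} If $K(c)$ is a disjoint union of compact sets $K(c)\cap U_j$, with
$U_j\subset U$ open and invariant, then $c\equiv\sum_jc|_{U_j}$.
\item \emph{Homotopy.} If $c_t=(U,\omega_t,\sigma_t)$ is a smooth path of cycles and the
$K(c_t)$ stay in a fixed compact set, then $c_0\equiv c_1$.
\end{itemize}

\begin{lemma}\label{le:start}
If $\sigma$ is a transversally elliptic symbol on $M$, then $c=(N,-\ell,\sigma)$ is a
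cycle, $m_k(g,c)=m_k(g,\sigma)$ and $\mult(c)=\mult_T(\sigma)$.
\end{lemma}

\begin{proof}
Only the last assertion needs a proof. By (A1), $\sigma$ has the same index as
$\sigma(x,\xi)\odot\Bott(\eta+i\zeta)$. This symbol is joined to
$\Sigma(c)=\sigma(x,\eta)\odot\Bott(\eta-\xi+i\zeta)$ by the two successive paths
$$\sigma(x,\xi)\odot\Bott(\eta-t\xi+i\zeta),\qquad
\sigma\bigl(x,(1-t)\xi+t\eta\bigr)\odot\Bott(\eta-\xi+i\zeta).$$
Their supports are defined by $(x,\xi)\in\supp\sigma$, $\zeta=0$, and $\eta=t\xi$,
respectively $\eta=\xi$. A covector $(\xi,0)$ lies in $T^*_TN$ exactly when
$\xi\in T^*_TM$. So both paths are homotopies of transversally elliptic symbols.
\end{proof}

\subsection{Infinitesimally free cycles}

\begin{lemma}\label{le:free}
Let $c=(U,\omega,\sigma)$ be a cycle such that $T$ acts on $U$ with finite stabilizers.
Then $m_k(g,c)$ is a polynomial on $\t^*$, which is zero if $k\geq\dim M$ or
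$g\notin\CV(M)$. For all $\lambda\in\Lambda$,
$$\mult(c)(\lambda)=\sum_{g\in\CV(M)}g^{-\lambda}\sum_km_k(g,c)(\lambda).$$
\end{lemma}

\begin{proof}
If $g\notin\CV(M)$, then $U^g$ is empty. Basic forms on $U$ vanish in degrees
$\geq2\dim M$, since $\dim T\geq1$. By Cartan's theorem, every homogeneous polynomial
$P(X)$ of degree $\dim M$ is therefore equivariantly exact on $U$. By (I1),
$P(i\partial)m_k(g,c)=0$ for all such $P$, so $m_k(g,c)$ is a polynomial.

Choose on $p^*TM|_U$ a connection with zero moment. Then $B^g_k$ is a basic form of degree
$2k$, independent of $X$. It vanishes for $k\geq\dim M$, and $B^g=\sum_kB_k^g$ is a finite
sum. Put $m(g,c)=\sum_km_k(g,c)$ and $d=\dim M^g$.

Apply \eqref{eq:BVP} to $\Sigma(c)$ on $Q=U$. As $TU\simeq p^*TM\oplus p^*TM$, we have
$\dim U^g=2d$ and $B^g(U)=(B^g)^2$. By \eqref{eq:bott}, we may replace $\Ch(g,\Sigma(c))$
by
$$(2i\pi)^d\,(B^g)^{-1}\Ch(g,\sigma)\wedge\Thom,$$
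where the Thom form of $T^*U^g\to U^g$ is centered on the section $-\omega$. The
orientations agree, because $dx\,d\eta\,d(-\xi)\,d\zeta=dx\,d\xi\,d\eta\,d\zeta$. The
pullback of $-\ell$ by the section $-\omega$ is $\omega$. So (I3) gives, for $X$ near $0$,
\begin{equation}\label{eq:germ}
\Index_T(\Sigma(c))(ge^X)=\int_{\t^*}e^{i\la y,X\ra}m(g,c)(y)\,dy .
\end{equation}
By Poisson summation, the generalized function
$t\mapsto\sum_\lambda g^{-\lambda}m(g,c)(\lambda)t^\lambda$ on $T$ is supported at $g$, and
near $g$ it is given by the right hand side of \eqref{eq:germ}. The sum of these functions
over $g\in\CV(M)$ thus agrees with $\Index_T(\Sigma(c))$ near every point of $T$.
\end{proof}

\subsection{Polarized cycles}

Let $c=(U,\omega,\sigma)$ be a cycle, $\beta\in\CB$ and $F=U^\beta$. Identify a tubular
neighborhood $W\subset U$ of $F$ with the normal bundle $\pi:\CN\to F$, and identify
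$\CE^\pm|_W$ with $\pi^*(\CE^\pm|_F)$. The Hermitian structure of $T^*N$ makes $\CN$ the
complexification of the pullback of the normal bundle of $M^\beta$ in $M$. This bundle has
positive rank everywhere, and the weights of $\beta$ on $\CN$ occur in opposite pairs.
Hence, in the notation of (A2), $\CN_+$ has positive rank everywhere.

A Hermitian connection on $\CN$ turns the vertical vector field $v_\beta$ into a one-form
$(v_\beta,\cdot)$ on $W$. Put
$$\omega_\beta=\pi^*(\omega|_F)-(v_\beta,\cdot).$$
Then
\begin{equation}\label{eq:pol}
\la\mu_{\omega_\beta},\beta\ra=|v_\beta|^2\ \text{ on }W,\qquad
\mu_{\omega_\beta}=\mu_\omega\ \text{ on }F.
\end{equation}
So $Z_{\omega_\beta}=Z_\omega\cap F$. For a direct summand $\tau$ of $\sigma|_F$, we obtain
a cycle
$$c_\beta(\tau)=(W,\omega_\beta,\pi^*\tau),$$
whose walls are walls of $c$.

\begin{lemma}\label{le:split}
There is a one-form $\omega'$ such that $c'=(U\setminus F,\omega',\sigma)$ is a cycle and
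$$c\equiv c_\beta(\sigma|_F)+c'.$$
\end{lemma}

\begin{proof}
Let $K_F=K(c)\cap F$. Let $\chi$ be an invariant function with compact support in $W$,
equal to $1$ near $K_F$, and put $\omega'=(1-\chi)\omega+\chi\omega_\beta$. The segment
from $\omega$ to $\omega'$ is constant outside a compact set. Hence
$c\equiv(U,\omega',\sigma)$.

By \eqref{eq:pol}, the compact set $K'=\supp\sigma\cap Z_{\omega'}$ meets $F$ exactly in
$K_F$, and near $K_F$ it is contained in $F$. So $K'$ is the disjoint union of the compact
sets $K_F$ and $K'\setminus F$. By excision, the second set contributes $c'$ and the first
contributes $(W,\omega_\beta,\sigma)$. Finally, the segment from $\sigma|_W$ to
$\pi^*(\sigma|_F)$ is constant on $F$, which contains $Z_{\omega_\beta}$. So
$(W,\omega_\beta,\sigma)\equiv c_\beta(\sigma|_F)$.
\end{proof}

\begin{lemma}\label{le:support}
Suppose that $\beta$ has the single weight $a$ on the two bundles of $\tau$. Then every
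$m_k(g,c_\beta(\tau))$ is supported in $\la y,\beta\ra\geq a$, and $\mult(c_\beta(\tau))$
is supported in $\la\lambda,\beta\ra>a$.
\end{lemma}

\begin{proof}
With connections pulled back from $F$, we have
$$\Ch(g,\pi^*\tau)(X+t\beta)=e^{iat}\Ch(g,\pi^*\tau)(X).$$
So the Fourier transform of this form is supported in the hyperplane $\la y,\beta\ra=a$.
This remains true after multiplication by the polynomial $B^g_k$. As
$\la\mu_{\omega_\beta},\beta\ra\geq0$, the first assertion follows from (I0).

Deform the Hermitian structure of $T^*W$ radially to the pullback of its restriction to
$F$. This does not move the support of $\Sigma(c_\beta(\tau))$, and it transforms this
symbol into
$$\Sigma_F(n,\nu)\odot\Bott(\zeta-v_\beta),\qquad
\Sigma_F(n,\nu)=\tau(n)\odot\Bott\bigl(\nu+\omega|_F(n)\bigr),$$
where $(n,\nu)\in T^*F$ and $\zeta\in\CN_n$. Now apply (A2). The vector $\beta$ acts
trivially on $F$. It has weight $a$ on the bundles of $\Sigma_F$, positive weight on
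$\det\CN_+$, and nonnegative weights on $\Sym^j(\CN_+\oplus\CN_-^*)$. So all its weights on
the sections of their tensor product are greater than $a$.
\end{proof}

\subsection{Removing the fixed points of a circle}

\begin{proposition}\label{pr:remove}
Let $c=(U,\omega,\sigma)$ be a cycle with finitely many walls, and let $\beta\in\CB$. Let
$\Omega\subset\t^*$ be an open convex set that meets no wall of $c$ parallel to
$\beta^\perp$. Then there are cycles $c_1,\dots,c_r$ on open subsets of
$U\setminus U^\beta$, whose walls are walls of $c$, such that
\begin{equation}\label{eq:remove}
\begin{aligned}
m_k(g,c)&=\textstyle\sum_jm_k(g,c_j)&&\text{on }\Omega,\text{ for all $k$ and $g$},\\
\mult(c)&=\textstyle\sum_j\mult(c_j)&&\text{on }\Lambda\cap\bar\Omega .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
On $F=U^\beta$, the morphism $\sigma$ commutes with $\beta$. So it splits as a finite sum
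$\bigoplus_a\tau_a$ according to the weights of $\beta$. By Lemma \ref{le:split},
$$c\equiv\sum_ac_\beta(\tau_a)+c'.$$
For each weight $a$, the set $\Omega$ lies on one side of the wall $\la y,\beta\ra=a$.

If $\la y,\beta\ra<a$ on $\Omega$, then by Lemma \ref{le:support} the cycle
$c_\beta(\tau_a)$ contributes to neither line of \eqref{eq:remove}.

If $\la y,\beta\ra>a$ on $\Omega$, apply Lemma \ref{le:split} to the cycle
$c_\beta(\tau_a)$ and the vector $-\beta$. This gives
$$c_\beta(\tau_a)\equiv c_{-\beta}(\tau_a)+c'_a,$$
with $c'_a$ a cycle on $W\setminus F$. By Lemma \ref{le:support} for $-\beta$, the cycle
$c_{-\beta}(\tau_a)$ contributes to neither line.

The remaining cycles $c'$ and $c'_a$ are the $c_j$. Their bundles are direct summands of
restrictions of $\CE^\pm$, so they have no new walls.
\end{proof}

\subsection{Proof of Theorem \ref{th:torus}}

We prove (i) and (ii) for any cycle $c$ with finitely many walls, $\CH$ being the set of
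these walls. This suffices: by Lemma \ref{le:start} and excision, we may take for $c$ the
restriction of $(N,-\ell,\sigma)$ to a relatively compact neighborhood of
$\supp\sigma\cap T^*_TM$.

Let $\tope$ be a tope. Apply Proposition \ref{pr:remove} with $\Omega=\tope$ to each
$\beta\in\CB$ in turn. We obtain \eqref{eq:remove} with cycles $c_j$ that avoid every
$N^\beta$. By \eqref{eq:free}, Lemma \ref{le:free} applies to each of them. This proves (i)
and (ii).

For (iii), let $\tope_1$ and $\tope_2$ be topes with a common facet, lying in the wall
$L=\{\la y,\beta\ra=a\}$. Let $\Omega$ be the tope of the walls not parallel to $L$ that
contains them both. Apply Proposition \ref{pr:remove} to all the elements of $\CB$ except
$\pm\beta$. The resulting cycles $c_j$ have only walls parallel to $L$. So the closure of
the tope of $c_j$ containing $\tope_1$ contains all of $L$, and likewise for $\tope_2$. By
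(ii) for the $c_j$,
$$m^{\tope_1}(1,c)(\lambda)=\sum_j\mult(c_j)(\lambda)=m^{\tope_2}(1,c)(\lambda)
\qquad\text{for all }\lambda\in\Lambda\cap L.$$
Since $\beta$ is primitive and $a\in\Z$, the set $\Lambda\cap L$ is Zariski dense in $L$.
So the two polynomials agree on $L$. Any two topes whose closures contain a point $y$ are
linked by a chain of such crossings, through walls containing $y$. This proves (iii).
\qed

\section{The formula for a connected compact group}

Choose positive roots, with half sum $\rho$ and open Weyl chamber $\t^*_{>0}$. For
$\lambda\in(\rho+\Lambda)\cap\t^*_{>0}$, let $V_\lambda$ be the irreducible representation
with highest weight $\lambda-\rho$. The vertices $\CV(M)$ are those of the action of $T$.

Fix $g\in T$. Let $H$ be the identity component of its centralizer and $W_H$ the Weyl group
of $H$. The positive roots of $H$ are the $\alpha>0$ with $g^\alpha=1$. Let $\rho_g$ be
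their half sum, and put
$$d_g(y)=\prod_{\alpha>0,\ g^\alpha=1}\frac{(y,\alpha)}{(\rho_g,\alpha)},\qquad
\Pi(X)=\prod_{\alpha>0,\ g^\alpha=1}i\la\alpha,X\ra .$$
For $y\in\t^*_{>0}$, $d_g(y)$ is the symplectic volume of the orbit $Hy$. We normalize the
Lebesgue measure of $\h^*$ so that an invariant function $f$ has integral $\int f\,d_g^2\,dy$
over a Weyl chamber of $H$. For $X\in\t$, Harish-Chandra's formula reads
\begin{equation}\label{eq:HC}
d_g(y)\int_He^{i\la hy,X\ra}dh=\Pi(X)^{-1}\sum_{w\in W_H}\epsilon(w)e^{i\la wy,X\ra}.
\end{equation}

Consider the function
$$\Psi_g(X)=\Pi(X)^{-1}\prod_{\alpha>0}
\bigl(e^{i\la\alpha,X\ra/2}-g^{-\alpha}e^{-i\la\alpha,X\ra/2}\bigr).$$
Its square is a constant multiple of
${\det}_\h\frac{e^{{\rm ad}X}-1}{{\rm ad}X}\,{\det}_{\g/\h}(1-ge^{{\rm ad}X})$, and
$\Psi_g(0)\neq0$. Hence $\Psi_g$ is $W_H$-invariant. By \eqref{eq:HC}, it extends to an
invariant function of exponential type on $\h$. It is the factor
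$g^{-\rho}j_{\h}^{1/2}D^{1/2}_{\g/\h}(g)$ of \cite{V}, with its constant made explicit.

For a $G$-transversally elliptic symbol $\sigma$, define on $T^*M^g$
$$P_k=(2i\pi)^{-\dim M^g}\,\Psi_g\,\Ch(g,\sigma)\,B^g_k,\qquad
m^G_k(g,\sigma)=\Infdex_H^{-\ell}(P_k).$$
This is an invariant distribution on $\h^*$, so it can be restricted to $\t^*_{>0}$.

\begin{theorem}\label{th:G}
There is a finite set of affine hyperplanes in $\t^*$ such that, for each of its topes
$\tope$, the distribution $d_g\,m^G_k(g,\sigma)$ is a polynomial on $\tope\cap\t^*_{>0}$.
This polynomial is zero if $k\geq\dim M$ or $g\notin\CV(M)$. For every
$\lambda\in(\rho+\Lambda)\cap\t^*_{>0}\cap\bar\tope$,
$$\mult_G(\sigma)(\lambda)=\sum_{g\in\CV(M)}g^{\rho-\lambda}\,d_g(\lambda)
\lim_{y\to\lambda,\ y\in\tope}\ \sum_km^G_k(g,\sigma)(y).$$
\end{theorem}

\begin{remark}\label{rem:hyp}
Two hypotheses are phrased here more carefully than in \cite[Section 4]{V}. All of $\g$,
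and not only its center, must act faithfully: for $SU(2)$ acting on a point, there is no
vertex. Also, the sum reduces to the term $g=1$ when the stabilizers \emph{in $T$} are
connected. For $SU(2)$ acting on $P_1(\C)$, the stabilizers in $G$ are connected, but $-1$
is a vertex.
\end{remark}

We apply Theorem \ref{th:torus} to the symbol $A(\sigma)$ of (A3). For this we need the
cohomological analogue of (A3). It is in substance the maximal torus formula of
\cite{DPV2}, and we include a proof. Let $\q_g=\q\cap\h$. Let $\Th$ be the multiple of a
$T$-equivariant Thom form of $\q_g^*$ whose restriction to the origin is $\Pi$.

\begin{lemma}\label{le:torus}
Let $H$ act on an oriented manifold $Y$. Let $\omega$ be an invariant one-form with moment
map $\mu^\t+\mu^\q$, and let $P$ be a closed even $H$-equivariant form with
$\supp P\cap Z_\omega$ compact. Shrink $Y$ around this set and the support of $\Th$ around
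$0$, so that $\alpha=P\wedge(\mu^\q)^*\Th$ has compact support on $\{\mu^\t=0\}$. Then, on
the $H$-regular part of $\t^*$,
$$\Infdex_T^\omega(\alpha)=d_g\,\Infdex_H^\omega(P).$$
\end{lemma}

\begin{proof}
Put $v=\Infdex_T^\omega(\alpha)$ and $u=\Infdex_H^\omega(P)$. An element of the normalizer
of $T$ representing $w\in W_H$ preserves $P$, $\omega$ and the orientation of $Y$. It
multiplies the class of $\Th$ by $\epsilon(w)$. So $v$ is anti-invariant. By our
normalization of measures, it is then enough to prove that
\begin{equation}\label{eq:uv}
\la v,d_gf|_{\t^*}\ra=|W_H|\,\la u,f\ra
\end{equation}
for every invariant test function $f$ on $\h^*$.

Let $\CO=H/T$. The invariant connection on $H\to\CO$ gives the Chern--Weil map
$\gamma\mapsto\tilde\gamma$, from $T$-equivariant forms on $Y$ to $H$-equivariant forms on
$H\times_TY=\CO\times Y$ \cite[Section 7.6]{BGV}. It substitutes the equivariant curvature
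for $X$ and takes horizontal parts. It preserves products, differentials and exponential
type, and it commutes with integration over $Y$. Normalize $\int_\CO$ by a constant so that
the localization formula, for a function $\phi$ on $\t$, reads
$$\int_\CO\tilde\phi(X)=\Pi(X)^{-1}\sum_{w\in W_H}\epsilon(w)\phi(wX).$$
Take $\phi=\int_Y\chi e^{is\,d_\t\omega}\alpha$, compare with \eqref{eq:HC}, and let $s$
tend to infinity. We get
$$\la\Infdex_H^{\tilde\omega}(\tilde\alpha),f\ra=\la v,d_gf|_{\t^*}\ra .$$

We now compute the left hand side in a second way. The principal $H$-bundle
$H\times_TH\to\CO$ is trivial. Its flat connection sends $P$ and $\omega$ to their
pullbacks to $\CO\times Y$, while the connection induced from $H\to\CO$ sends them to
$\tilde P$ and $\tilde\omega$. Join the two connections by a segment. Over the base point
of $\CO$, the moment map of the interpolating one-form is $\mu^\t+t\mu^\q$, $0\leq t\leq1$.
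Its zeros in $\supp\alpha$ stay in a compact set. So, by (I2), we may replace
$\tilde\omega$ by $\omega$ and $\tilde P$ by $P$. The zero set of the moment map is now
$\CO\times Z_\omega$. As $\Th-\Pi$ is equivariantly exact on $\q_g^*$, (I1) allows us to
replace $\Th$ by $\Pi$. Finally $\int_\CO\tilde\Pi=|W_H|$, and \eqref{eq:uv} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:G}]
A class in $K_T(\q^*)$ is determined by its restriction to the origin. For the Bott class,
this restriction is $\delta(t)=\prod_{\alpha>0}(1-t^{-\alpha})$. It follows that
$n(\nu)=\mult_T(A(\sigma))(\nu-\rho)$ is an anti-invariant function of
$\nu\in\rho+\Lambda$ under the Weyl group of $G$. By Weyl's character formula,
$$\Index_TA(\sigma)=\delta\sum_{\nu\in(\rho+\Lambda)\cap\t^*_{>0}}n(\nu)\chi_\nu .$$
Apply (A3) to $\sigma\otimes V_\lambda^*$. Since $\int_T\delta\chi_\nu\bar\chi_\lambda$
equals $1$ for $\nu=\lambda$ and $0$ otherwise, we obtain
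\begin{equation}\label{eq:multGT}
\mult_G(\sigma)(\lambda)=\mult_T(A(\sigma))(\lambda-\rho).
\end{equation}

On $T^*M^g$, the map $\mu^\q$ takes its values in $\q_g^*$. For the Bott morphism of
$\q^*$, formula \eqref{eq:bott} says that $e^{i\la\rho,X\ra}\Ch(g,\Bott)=\Psi_g\,\Th$.
Multiplication by $e^{i\la\rho,X\ra}$ translates an infinitesimal index by $\rho$. So Lemma
\ref{le:torus} gives, on $\t^*_{>0}$,
$$m_k(g,A(\sigma))(y-\rho)=\Infdex_T^{-\ell}\bigl(P_k\wedge(\mu^\q)^*\Th\bigr)(y)
=d_g(y)\,m^G_k(g,\sigma)(y).$$
The theorem now follows from \eqref{eq:multGT} and from Theorem \ref{th:torus} for
$A(\sigma)$, with the hyperplanes translated by $\rho$.
\end{proof}

\end{document}
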